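# Embedding Graph Metrics into the Line in Factorial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how the time needed to embed the shortest path metric of an unweighted $n$-vertex graph into the line depends on the distortion $d$. The fastest known algorithm parameterized by $d$, due to Fellows *et al.*, takes time $O(nd^4(2d+1)^{2d})$. Known conditional lower bounds fix the exponent $d\log d$ only up to a constant factor. We give an algorithm and a reduction that meet at $d!$, up to a subexponential factor.

- We give a deterministic algorithm that finds an embedding of distortion at most $d$, if there is one, in time $n\cdot d!\cdot 2^{O(d^{15/16}\log^2 d)}$. The dependence on $d$ is thus $(d/e)^d\,2^{o(d)}$, which is less than the square root of the previous one.

- We reduce satisfiability of Boolean formulas on $N$ variables to instances with $d!\le 2^N N^{O(1)}$. Hence an algorithm with running time $d^{(1-\varepsilon)d}n^{O(1)}$ would solve CNF-SAT of unbounded clause width exponentially faster than exhaustive search. Even saving a superpolynomial factor over $d!$ would prove that $\mathsf{NEXP}$ is not contained in non-uniform $\mathsf{NC}^1$.

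## 1 Introduction

Let $G=(V,E)$ be a connected unweighted graph on $n$ vertices, and let $D$ be its shortest path distance. A map $f:V\to\mathbb R$ is *non-contracting* if $|f(x)-f(y)|\ge D(x,y)$ for all $x,y\in V$. It is an *embedding of distortion at most $d$* if moreover $|f(x)-f(y)|\le d\cdot D(x,y)$ for all $x,y\in V$. In the LINE DISTORTION problem we are given $G$ and a positive integer $d$, and we ask whether such an embedding exists.

Bădoiu *et al.* [2] solved the problem in time $n^{O(d)}$, building on the bandwidth algorithm of Saxe [16]. Fellows, Fomin, Lokshtanov, Losievskaja, Rosamond and Saurabh [7] proved it fixed parameter tractable, with running time $O(nd^4(2d+1)^{2d})$. Later work gave algorithms single-exponential in $n$ [6, 8] and treated more general host spaces [4, 9]. To our knowledge the dependence on $d$ in [7] has not been improved.

Lokshtanov, Marx and Saurabh [13] ruled out time $2^{o(d\log d)}n^{O(1)}$ under the Exponential Time Hypothesis. After the reported refutations of that hypothesis [5, 15], Molter [14] recovered the bound, with an effective $o(\cdot)$, under $\mathsf{FPT}\ne\mathsf{W}[1]$. These results leave the constant in front of $d\log d$ undetermined. Our first theorem lowers this constant from $2$ to $1$, and also controls the next term of the exponent.

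**Theorem 1.1.** *There is a deterministic algorithm that, given $G$ and $d$, finds an embedding of $G$ into the line with distortion at most $d$, or reports that there is none, in time*
$$n\cdot d!\cdot 2^{O(d^{15/16}\log^2 d)}.$$

As in [2, 7, 16], the algorithm builds the embedding from left to right. It remembers which vertices have been placed and by when each of their unplaced neighbors must follow. The work lies in counting these states. For a fixed set of placed vertices there are roughly $d!$ of them at most, but that set may itself vary in exponentially many ways. We show that these two kinds of freedom compete, so that their product is still $d!\,2^{o(d)}$. The proof uses a small sample of vertices as a fingerprint, in the manner of Kleitman and Winston [11], and a weighting argument in the spirit of Kraft's inequality.

Can one go below $d!$? Our second theorem shows that the $d!$ orders of a window of length $d$ can hold almost $\log_2 d!$ bits, and that a graph can test any Boolean formula on these bits.

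**Theorem 1.2.** *There is a polynomial time algorithm that, given a Boolean formula $\varphi$ on $N\ge2$ variables, outputs a connected graph $G$ and an integer $d$ with $2^N\le d!\le 2^N N^{O(1)}$, such that $\varphi$ is satisfiable if and only if $G$ embeds into the line with distortion at most $d$.*

**Corollary 1.3.** *Suppose that* LINE DISTORTION *has a deterministic algorithm with running time $(d!/\psi(d))\cdot n^{O(1)}$, and let $0<\varepsilon<1$.*

1. *If $\psi(d)=d^{\varepsilon d}$, then formula satisfiability is decidable in time $2^{(1-\varepsilon+o(1))N}|\varphi|^{O(1)}$.*
2. *If $\psi(d)=(1+\varepsilon)^d$, then it is decidable in time $2^{N-\Omega(N/\log N)}|\varphi|^{O(1)}$.*
3. *If $\psi(d)=d^{\omega(1)}$, then it is decidable in time $2^N N^{-\omega(1)}|\varphi|^{O(1)}$, and $\mathsf{NEXP}$ is not contained in non-uniform $\mathsf{NC}^1$.*

The first conclusion contradicts the Strong Exponential Time Hypothesis for clauses of unbounded width, which the algorithms of [5, 15] are not known to refute [12]. The circuit lower bound in the third is, to our knowledge, open. The use of formula satisfiability and circuit lower bounds as a barrier to small speedups follows Abboud *et al.* [1].

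## 2 An Algorithm for Embedding Graph Metrics into the Line

### 2.1 Prefixes and states

We write $[t]=\{1,\dots,t\}$, and $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$. The *stretch* of an edge $xy$ under $f$ is $|f(x)-f(y)|$. Following [7], the *pushing embedding* of a sequence of distinct vertices places them from left to right, with consecutive vertices $x,y$ exactly $D(x,y)$ apart. We always translate it to have integer values. The following facts are known [2, 7]. Results marked [⋆] are proved in the appendix.

**Observation 2.1.** [⋆] *Pushing embeddings are non-contracting. A non-contracting map has distortion at most $d$ if and only if every edge has stretch at most $d$. If $G$ has an embedding of distortion at most $d$, then it has a pushing one, and every ball of radius $r$ in $G$ has at most $2dr+1$ vertices.*

**Definition 2.2.** A *prefix* is a nonempty sequence of distinct vertices. Let $v$ be its last vertex, $L$ its vertex set, and $f:L\to\mathbb Z$ its pushing embedding, translated so that $f(v)=d$. Put
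$$R=V\setminus L,\qquad A=N(R),\qquad B=N(L).$$
The prefix is *valid* if every edge inside $L$ has stretch at most $d$ and $f(u)\ge1$ for all $u\in A$. In that case the *deadline* of $w\in B$ is
$$\delta(w)=\min\{f(u): u\in A,\ uw\in E\}\in[d],$$
and the *state* of the prefix is $(v,A,B,\delta)$.

The edges between $A$ and $B$ are exactly the edges between $L$ and $R$. Thus a vertex $y$ lies in $R$ if and only if a path from $v$ to $y$ uses an odd number of them. In particular, $v$, $A$ and $B$ determine $L$ and $R$. The next lemma shows that the state is all we need in order to continue.

**Lemma 2.3.** [⋆] *Consider a valid prefix with state $(v,A,B,\delta)$. Let $x\in R$ and $a=D(v,x)$. Appending $x$ gives a valid prefix if and only if $\delta(w)>a$ for all $w\in B\setminus\{x\}$, and $\delta(x)\ge a$ in case $x\in B$. If so, then $a\le d$, and the new state $(x,A',B',\delta')$ is given by*
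$$B'=\big(B\cup(N(\{x\})\cap R)\big)\setminus\{x\},\qquad A'=(A\cup\{x\})\cap N(B'),$$
*with $\delta'(w)=\delta(w)-a$ for $w\in B'\cap B$ and $\delta'(w)=d$ for $w\in B'\setminus B$.*

The algorithm discards states by two simple rules.

**Definition 2.4.** The state of a valid prefix is *admissible* if

- (A1) $G[B]$ has at most $d+1-|B|$ connected components, and
- (A2) for every $j\in[d]$, at most $jd$ vertices of $R$ are within distance $j$ of $A$.

Note that (A1) implies $|B|\le d$. Validity implies $|A|\le d$.

**Lemma 2.5.** *In the order of a pushing embedding of $G$ with distortion at most $d$, every nonempty initial segment is a valid prefix with an admissible state.*

*Proof.* Translate the embedding so that the segment ends at $d$. Then $R$ is mapped to integers greater than $d$. Every vertex of $A$ has a neighbor there, so the prefix is valid. A vertex of $R$ within distance $j$ of $A$ is mapped into $\{d+1,\dots,d+jd\}$, which gives (A2).

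In particular $B$ is mapped into $\{d+1,\dots,2d\}$. The other $d-|B|$ integers of this range split $B$ into at most $d+1-|B|$ runs of consecutive integers. Each run is connected in $G$ because the embedding is non-contracting. This gives (A1). □

### 2.2 Counting admissible states

**Lemma 2.6.** *Suppose that every ball of radius $d$ has at most $2d^2+1$ vertices. Then every vertex $v$ is the last vertex of at most $d!\cdot2^{O(d^{15/16}\log^2d)}$ admissible states.*

The intuition is as follows. A state with nearly $d$ distinct deadlines pairs most vertices of $A$ with vertices of $B$. Each vertex $y$ near the cut will receive a threshold, which marks roughly where its neighbors in the window $[d]$ begin. If $y\in B$, then its deadline is at most its threshold. If $y\in A$, then it usually lies after its threshold, because it is adjacent to its predecessor. So either choice of side for $y$ restricts the order of the window, and these restrictions pay for the choice.

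We now give the proof. All vertices named in a state lie within distance $d$ of $v$, so the lemma is trivial for bounded $d$. Assume $d\ge4$, and ignore the single state with $R=\emptyset$. For each other admissible state fix one valid prefix that has this state, and use the notation of Definition 2.2. Put
$$h=\lceil d^{1/16}\rceil,\qquad m=h^2\le d,\qquad g=\lceil d/m\rceil .$$
Divide $[mg]$ into $m$ consecutive *segments* of length $g$. Let $F=f^{-1}([d])$, which contains $A$. For $u\in F$ let $\operatorname{seg}(u)=\lceil f(u)/g\rceil\in[m]$.

**The matching.** Let $P$ be the set of $u\in A$ such that $f(u)$ is the deadline of some vertex of $B$. For each $u\in P$ choose such a vertex $\mu(u)$. Then $\mu$ is injective and $u\mu(u)\in E$. Put $\sigma=d-|P|$. Since $|P|\le|A|\le d$ and $|P|\le|B|\le d$, we have
$$|A\setminus P|\le\sigma,\qquad |B\setminus\mu(P)|\le\sigma .$$
By (A1), $G[B]$ has at most $\sigma+1$ components. Let $Z$ consist of one vertex from each of them.

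**Observation 2.7.** *The sets $P$ and $\mu(P)$ determine $\mu$. The set $B$ and the restriction $f|_P$ determine $\delta$.*

*Proof.* Let $\nu$ be any perfect matching of $G$ between $P$ and $\mu(P)$. Then $f(u)\ge\delta(\nu(u))$ for each $u\in P$, and the two sides have the same sum over $P$. So equality holds for each $u$. As $\delta$ is injective on $\mu(P)$, we get $\nu=\mu$. For the second statement, note that $\delta(w)=\min\{f(u):u\in P,\ uw\in E\}$. □

**The sample.** We choose a set $S\subseteq F$ of size $O((d/h)\log d)$ with two properties.

- (S1) Every vertex of $F$ is at distance less than $h$ from $S$.
- (S2) If $u\in P$ has at least $h$ neighbors in $P$ to its left, then it has a neighbor in $S$ to its left.

For (S1), split $[d]$ into blocks of at most $h$ consecutive positions and take one vertex from each occupied block. This suffices because $f$ is non-contracting. For (S2), we must hit at most $d$ subsets of $P$, each of size at least $h$. Some vertex always hits an $h/d$ fraction of the sets not yet hit, so the greedy choice uses $O((d/h)\log d)$ vertices.

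Let $X$ be the set of vertices within distance $h$ of $S$.

**Claim 2.8.** *We have $A\cup B\subseteq X$ and $|X|\le3hd$.*

*Proof.* The inclusion follows from (S1). A path from $R$ to $S$ meets $A$, so $|X\cap R|\le hd$ by (A2). For $y\in X\cap L$, a shortest path from $y$ to $F$ has at most $h$ edges. It stays in $L$, because a path can leave $L$ only from a vertex of $A\subseteq F$. Hence $1-hd\le f(y)\le d$, and $|X\cap L|\le(h+1)d$. □

**Thresholds and weights.** For $y\in X$, let $\ell(y)$ be the least value of $\operatorname{seg}(s)$ over the neighbors $s\in S$ of $y$. Put $\ell(y)=m$ if there is no such neighbor. Define
$$\alpha(y)=\frac{\ell(y)}m,\qquad \beta(y)=\frac{m+1-\ell(y)}m,\qquad \omega(A,B)=\prod_{u\in A}\beta(u)\prod_{w\in B}\alpha(w).$$
Both $\alpha(y)$ and $\beta(y)$ lie in $[1/m,1]$, and their sum is $1+1/m$. Every $u\in P$ is the leftmost neighbor of $\mu(u)$ in $L$, so
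$$\operatorname{seg}(u)\le\ell(\mu(u)).\tag{1}$$

We divide $P$ into three classes. A vertex $u\in P$ is *regular* if $\ell(u)\le\operatorname{seg}(u)$. Otherwise it is *tied* if position $f(u)-1$ holds a vertex of $P$, and *loose* if not. There are at most $\sigma+1$ loose vertices.

Let $Y$ be the set of tied vertices. A vertex $u\in Y$ has no neighbor in $S$ to its left. By (S2), the number $j(u)$ of its neighbors in $P$ to its left is less than $h$. Also $j(u)\geq 1$, since the vertex at position $f(u)-1$ is adjacent to $u$.

Put $\tau=\sigma+|Y|+1$. The leftmost vertex of $P$ is not tied, so $1\le\tau\le d$. The *signature* of the state is $(\tau,S,f|_S,Z)$. It determines $X$, $\ell$, $\alpha$ and $\beta$.

**Claim 2.9.** *Fix a signature. The sum of $\omega(A,B)$ over the distinct pairs $(A,B)$ that occur in states with this signature is at most $e^{3d/h}$.*

*Proof.* Color the vertices $y\in X$ independently, red with probability $\alpha(y)/(1+1/m)$ and blue with probability $\beta(y)/(1+1/m)$.

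Consider one of the pairs $(A,B)$, with its partition $(L,R)$. Let $C$ be the union of the components of $G[R\cap X]$ that meet $Z$. By the choice of $Z$ and Claim 2.8 we have $B\subseteq C$, and hence $N(C)\cap X=A$. Let $\mathcal E(A,B)$ be the event that all of $C$ is red and all of $A$ is blue. A vertex $y\in C\setminus B$ has no neighbor in $S\subseteq L$, so $\alpha(y)=1$. Therefore
$$\Pr[\mathcal E(A,B)]\ge\omega(A,B)\,(1+1/m)^{-|X|}.$$

If $\mathcal E(A,B)$ occurs, then $C$ is the union of those components of the red subgraph that meet $Z$. The coloring thus determines $C$, and with it $A=N(C)\cap X$ and $B=N(A)\cap C$. So the events of distinct pairs are disjoint, and the weights sum to at most $(1+1/m)^{3hd}\le e^{3d/h}$. □

Below we use that a set of at most $q$ elements has at most $(eq/\tau)^\tau$ subsets of size at most $\tau$, for $1\le\tau\le q$.

**Claim 2.10.** *The number of states with a given signature and a given pair $(A,B)$ is at most*
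$$\omega(A,B)\cdot d!\,(2d)^{2m}\cdot\Big(\frac{ed}{\tau}\Big)^{4\tau}\frac{h^{9\tau}}{(\tau-1)!}.$$

*Proof.* First choose $A\setminus P$, $B\setminus\mu(P)$, the tied vertices and the loose vertices. Each is a subset of $A$ or $B$ of size at most $\tau$, so there are at most $(ed/\tau)^{4\tau}$ choices. By Observation 2.7 they determine $\mu$. Then choose the numbers $j(u)$ for $u\in Y$, in at most $h^\tau$ ways.

Let $P'=P\setminus Y$, so that $|P'|=d-\tau+1$. We claim that $f|_{P'}$ now determines $f|_P$, and hence the state. Scan the positions from left to right. A tied vertex $u$ is at position $t$ exactly when position $t-1$ holds a vertex of $P$ that is the $j(u)$-th neighbor of $u$ in $P$, counted from the left. This can be read off from the positions before $t$. It remains to count the maps $f|_{P'}$.

*Choosing segments.* A loose vertex has at most $m$ possible segments. By (1), the number of possible segments for a regular vertex $u$ is at most
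$$\ell(\mu(u))-\ell(u)+1=m\big(\alpha(\mu(u))+\beta(u)-1\big)\le m\,\alpha(\mu(u))\,\beta(u),$$
where the inequality is $(1-\alpha(\mu(u)))(1-\beta(u))\ge0$. At least $d-2\tau$ vertices are regular. So the product of $\alpha(\mu(u))\beta(u)$ over regular $u$ omits at most $4\tau$ factors of $\omega(A,B)$, each of them at least $1/m$. Hence the segments of $P'$ can be chosen in at most $m^{|P'|}\,\omega(A,B)\,m^{4\tau}$ ways.

*Choosing positions within segments.* Suppose that segment $i$ receives $g-r_i$ vertices, and put $r=\sum_i r_i=mg-|P'|\ge\tau-1$. By the multinomial theorem $r!/\prod_i r_i!\le m^r$. So the number of placements is
$$\prod_{i=1}^m\frac{g!}{r_i!}\le\frac{(g!)^m\,m^r}{(\tau-1)!}.$$

Altogether there are at most $\omega(A,B)\,h^{8\tau}\,m^{mg}(g!)^m/(\tau-1)!$ maps $f|_{P'}$. The number $m^{mg}$ is a sum of at most $(mg+1)^m$ multinomial coefficients, of which $(mg)!/(g!)^m$ is the largest. Since $mg<d+m\le2d$, we obtain
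$$m^{mg}(g!)^m\le(mg)!\,(mg+1)^m\le d!\,(2d)^{2m},$$
and the claim follows. □

*Proof* [**of Lemma 2.6**]. Fix $\tau$. The set $S$ lies in the ball of radius $d$ around $v$, so there are $2^{O((d/h)\log^2d)}$ choices for $S$ and $f|_S$. There are then at most $(3ehd/\tau)^\tau$ choices for $Z\subseteq X$. We combine this with Claims 2.9 and 2.10 and with $1/(\tau-1)!\le d\,(e/\tau)^\tau$. The number of states with this value of $\tau$ is at most
$$d!\cdot2^{O((d/h)\log^2d+h^2\log d)}\cdot\Big(\frac K\tau\Big)^{6\tau},\qquad\text{where } K=(3e^6h^{10}d^5)^{1/6}=O(d^{15/16}).$$
For every $\tau$ we have $(K/\tau)^\tau\le e^K$. Summing over $\tau\in[d]$ proves the lemma. □

*Proof* [**of Theorem 1.1**]. We first check the degrees, and then the balls of radius at most $2d$, against the bound of Observation 2.1. If the bound fails we answer "no". With truncated breadth first search this takes time $n\,d^{O(1)}$.

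Next we search the directed graph whose nodes are the admissible states and whose arcs are the extensions of Lemma 2.3. We start from the admissible states of one-vertex prefixes, and we accept on reaching a state with $B=\emptyset$. By Lemma 2.3, a path to such a state spells a valid prefix containing all vertices. Its pushing embedding has distortion at most $d$ by Observation 2.1. Conversely, if an embedding exists, then Observation 2.1 and Lemma 2.5 provide such a path.

A state with last vertex $v$ has at most $2d^2$ successors. Computing them, or testing the state for admissibility, involves only the ball of radius $2d$ around $v$. Within that ball, membership in $R$ is decided by the parity test after Definition 2.2. So each state is processed in time $d^{O(1)}$. We store the visited states in one trie for each $v$, naming vertices by their index in this ball. Lemma 2.6 now gives the running time. □

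## 3 Beating $d!$ is as Hard as Beating Exhaustive Search for Formulas

We prove Theorem 1.2. The graph consists of layers, each holding a copy of one permutation. This outline is taken from [13] (see also [14]), and cliques serve as walls already in [7]. Here, however, the permutation must fill all but a constant number of any $d$ consecutive positions. We read it with a *head* of constant size, which moves through the permutation at one letter per layer and carries the state of a finite automaton.

### 3.1 From formulas to automata

A *scanner* on $k$ letters consists of an even number $M\geq 2$ of *passes*, a set $Q$ of states, a state $q_0\in Q$, a set $Q_+\subseteq Q$, and maps
$$\Delta_t:Q\times\{0,\dots,k\}\to Q\qquad\text{for } t\in[T],\ \text{where } T=M(k+1).$$
Let $i(t)=(t-1)\bmod(k+1)$. On a permutation $\pi=\pi_1\cdots\pi_k$ of $[k]$, with $\pi_0=0$, the scanner computes $q_t=\Delta_t(q_{t-1},\pi_{i(t)})$. It *accepts* $\pi$ if $q_T\in Q_+$. Thus it reads the word $0\pi_1\cdots\pi_k$ once in each pass. The next lemma follows from Barrington's theorem [3].

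**Lemma 3.1.** [⋆] *Let $\varphi$ be a formula on $N\ge2$ variables, and let $k$ be the least integer with $k!\ge2^N$. In polynomial time one can construct a scanner on $k$ letters with $|Q|=10$ that accepts some permutation if and only if $\varphi$ is satisfiable.*

It is convenient to group the steps in pairs. Let $\Gamma=Q^3$ and $\gamma=(q,q',q'')\in\Gamma$.

- For odd $t$, put $\rho_t(\gamma)=q$, and say that $\gamma$ *permits $a$ at time $t$* if $\Delta_t(q,a)=q'$.
- For even $t$, put $\rho_t(\gamma)=q''$, and say that $\gamma$ *permits $a$ at time $t$* if $\Delta_t(q',a)=q''$.

A *certificate* for $\pi$ is a sequence $\theta_1,\dots,\theta_T\in\Gamma$ such that

- (C1) $\theta_t$ permits $\pi_{i(t)}$ at time $t$, for all $t$;
- (C2) $\theta_t=\theta_{t-1}$ for even $t$, and $\rho_t(\theta_t)=\rho_{t-1}(\theta_{t-1})$ for odd $t>1$;
- (C3) $\rho_1(\theta_1)=q_0$ and $\rho_T(\theta_T)\in Q_+$.

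These conditions force $\theta_{2j-1}=\theta_{2j}=(q_{2j-2},q_{2j-1},q_{2j})$. So $\pi$ has a certificate if and only if it is accepted.

### 3.2 From automata to graphs

**Heads.** Fix a directed cycle through $\Gamma$ and a directed cycle through $Q$. The digraph $\mathcal H_t$ consists of these two cycles, one more node $b$, and the following arcs. Every node of $Q$ has an arc to $b$. For each $\gamma\in\Gamma$, the predecessor of $\gamma$ on its cycle has an arc to $\rho_t(\gamma)$. We omit the latter arc if $t=1$ and $\rho_1(\gamma)\ne q_0$, or if $t=T$ and $\rho_T(\gamma)\notin Q_+$.

A Hamiltonian path of $\mathcal H_t$ goes around $\Gamma$ starting at some $\gamma$, then around $Q$ starting at $\rho_t(\gamma)$, and ends in $b$. We call $\gamma$ its *type*. The possible types are exactly those allowed by (C3).

We turn $\mathcal H_t$ into an undirected graph $H_t$, the *head*, as in Karp's reduction [10]. Each node $y$ becomes a path $y_t^-y_t^0y_t^+$, and each arc $yz$ becomes an edge $y_t^+z_t^-$. Put
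$$c=|V(H_t)|=3(|Q|^3+|Q|+1)=3033,\qquad d=k+c+2 .$$

**Layers.** The graph $G$ is a sequence of layers.

- The first layer $V_0$ is a clique on $d+1$ vertices, with a distinguished *end vertex* $e_0$.
- For $t\in[T]$, the *main layer* $V_t$ consists of $H_t$ and a clique $\{s_t,x_{t,1},\dots,x_{t,k},e_t\}$. It has $d$ vertices.
- If $i(t)=k$, then $V_t$ is followed by a *short layer*, a clique $\{s_t^*,x_{t,1}^*,\dots,x_{t,k}^*,e_t^*\}$.

We call the $s$-vertices *start vertices*, the $x$-vertices *letters*, and the $e$-vertices *end vertices*. We also write $x_{t,0}=s_t$. The remaining edges are these.

- (E1) The end vertex of each layer is joined to all vertices of the next layer. In any two consecutive layers after $V_0$, the start vertices are joined, and so are the two copies of each letter.
- (E2) The vertex $s_1$ is joined to all but one vertex of $V_0$, the exception being different from $e_0$. If $i(t)=k$, then $e_t^*$ is joined to all of $H_t$. If $i(t)=k$ and $t<T$, then $s_{t+1}$ is joined to all vertices $y_t^0$.
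- (E3) For $\gamma\in\Gamma$, the vertex $\gamma_t^-$ is joined to $x_{t,a}$ whenever $\gamma$ permits $a$ at time $t$. Here $a=0$ if $i(t)=0$, and $a$ ranges over $[k]$ otherwise. The vertex $b_t^+$ is joined to $x_{t,1},\dots,x_{t,k}$ if $i(t)<k$, and to $e_t$ if $i(t)=k$.
- (E4) If $i(t)>0$, then $b_{t-1}^0$ is joined to all vertices $y_t^-$.
- (E5) For $t>1$, the *held cycle* is $\Gamma$ if $t$ is even and $Q$ if $t$ is odd. For each of its nodes $y$, the vertex $y_t^-$ is joined to $y_{t-1}^0$ if $i(t)>0$, and to $y_{t-1}^+$ if $i(t)=0$.

Both $G$ and $G-V_0$ are connected. Indeed $V_1$ is connected, and every layer is joined to the preceding end vertex.

**Layouts.** The *layout $(\pi,p,\theta)$* of a main layer is the order
$$s_t,\ x_{t,\pi_1},\dots,x_{t,\pi_p},\ H_t,\ x_{t,\pi_{p+1}},\dots,x_{t,\pi_k},\ e_t$$
on consecutive integers. Here $H_t$ is listed along the Hamiltonian path of type $\theta$, each node $y$ as $y_t^-,y_t^0,y_t^+$. We number the positions of a layer from $1$ and call them *slots*. In this layout:

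- the letter $\pi_j$ is in slot $j+1$ if $j\le p$, and in slot $j+1+c$ if $j>p$;
- the $r$-th node of the path fills slots $p+3r-1$, $p+3r$ and $p+3r+1$, so $b_t^0$ is in slot $p+c$.

The *layout $\pi$* of a short layer is $s_t^*,x^*_{t,\pi_1},\dots,x^*_{t,\pi_k},e_t^*$.

Suppose that the layers follow one another without gaps and that each $V_t$ has a layout with $p=i(t)$. Let a node $y$ of the held cycle have rank $r$ on the path of $\mathcal H_{t-1}$ and rank $r'$ on the path of $\mathcal H_t$. Then its edge in (E5) has stretch
$$d+3(r'-r).\tag{2}$$
For $i(t)>0$ this is $(d+i(t)+3r'-1)-(i(t)-1+3r)$. For $i(t)=0$ it is $(d+k+2+3r'-1)-(k+3r+1)$.

**Lemma 3.2.** [⋆] *If the scanner accepts some permutation, then $G$ has an embedding of distortion at most $d$.*

**Lemma 3.3.** *If $G$ has an embedding of distortion at most $d$, then the scanner accepts some permutation.*

*Proof.* By Observation 2.1 we may assume that the embedding has integer values. Vertices on consecutive integers are then adjacent. The clique $V_0$ fills $d+1$ consecutive integers, and no edge can pass over it. Since $G-V_0$ is connected, we may assume that it lies to the right of $V_0$. As $e_0$ has $d$ neighbors there, it is the last vertex of $V_0$.

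We show by induction that every further layer directly follows the previous one and has a layout, with the same $\pi$ throughout. We denote the layout of $V_t$ by $(\pi,p_t,\theta_t)$. In each step, all vertices not yet located lie to the right of the layers already treated.

*The ends of a main layer.* The $d$ vertices of $V_t$ are adjacent to the preceding end vertex, so they fill the next $d$ integers. The vertex $s_t$ must take slot $1$, because it has a neighbor at least $d$ to the left of that slot. This neighbor is in $V_0$ if $t=1$. It is $s_{t-1}$ if $i(t)>0$. Otherwise it is the second vertex of $H_{t-1}$, where we use that $p_{t-1}=k$, as shown below for the last layer of a pass.

The start vertex of the next layer is adjacent to $s_t$, so it takes the integer directly after $V_t$. Its only neighbors in $V_t$ are $s_t$ and $e_t$. Hence $e_t$ takes slot $d$.

*The head is in one piece.* The order of $V_t$ is a Hamiltonian path of $G[V_t]$ from $s_t$ to $e_t$. Each vertex $y_t^0$ has just two neighbors in $V_t$, so each triple $y_t^-,y_t^0,y_t^+$ is consecutive. An edge between two triples joins a plus vertex to a minus vertex. Therefore every maximal run of head vertices has a minus vertex at one end and a plus vertex at the other.

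By (E3), the only plus vertex with a neighbor in $V_t$ outside the head is $b_t^+$. So there is just one run, and it spells a Hamiltonian path of $\mathcal H_t$, forwards or backwards. Let $\theta_t$ be its type, and let $p_t$ be the number of letters before it.

*The first layer of a pass.* Let $i(t)=0$. By (E3) the minus end of the run is next to $s_t$. So the run is spelled forwards and $p_t=0$. If $t=1$, we define $\pi$ as the order of the letters. If $t>1$, then $\pi_j$ is in slot $j+1$ of the preceding short layer, which has $d-c$ vertices. So $x_{t,\pi_j}$ is in slot $j+1+c$ or earlier, and that slot is the $j$-th one holding a letter. By induction on $j$, the letters appear in the order $\pi$.

*The other layers of a pass.* Let $i(t)>0$ and $p=p_{t-1}$. By (E1), no letter has a later slot in $V_t$ than in $V_{t-1}$. Hence $s_t$ and the letters $\pi_1,\dots,\pi_p$ fill the first $p+1$ slots, and $p_t\ge p$.

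By (E4), all minus vertices are in slots at most $p+c$. The last slot of the head is $p_t+c+1>p+c$, so the run is spelled forwards. Then $b_t^-$ is in slot $p_t+c-1$, which gives $p_t\le p+1$.

Since $p_t\in\{p,p+1\}$, for each $j<k$ the slot of $\pi_j$ in $V_{t-1}$ is smaller than the $(j+1)$-st letter slot of $V_t$. Thus $\pi_1,\dots,\pi_j$ take the first $j$ letter slots of $V_t$, for every $j$. So the order is again $\pi$.

*The end of a pass.* Let $i(t)=k$. By (E3) the vertex after $b_t^+$ is $e_t$, so $p_t=k$. The head started the pass at $0$ and advanced by at most one in each of $k$ steps. Hence $p_{t'}=i(t')$ for every layer $V_{t'}$ of the pass.

By (E1), $s_t^*$ and the letters of the short layer are forced one after another into its slots $1,\dots,k+1$, in the order $\pi$. The vertex $e_t^*$ is adjacent to the first vertex of $H_t$, which is in slot $k+2$ of $V_t$. So $e_t^*$ takes slot $k+2$. This completes the induction.

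Finally we check that $\theta_1,\dots,\theta_T$ is a certificate for $\pi$. The vertex before the head in $V_t$ is $x_{t,\pi_{i(t)}}$, so (E3) gives (C1). Condition (C3) holds by the definition of $\mathcal H_1$ and $\mathcal H_T$. By (2), no node of the held cycle has larger rank at time $t$ than at time $t-1$. These nodes take the same set of ranks at both times, so all their ranks are unchanged. In particular the held cycle is entered at the same node, which is (C2). □

*Proof* [**of Theorem 1.2**]. Lemmas 3.1, 3.2 and 3.3 give the equivalence. The graph has $O(Td)$ vertices and is built in polynomial time. By the choice of $k$ we have $k\le N+1$ and $2^N\le k!<k2^N$. Hence $2^N\le d!\le k!\,d^{c+2}\le2^NN^{O(1)}$. □

*Proof* [**of Corollary 1.3**]. Theorem 1.2 gives $d\log_2d=(1+o(1))N$, so $d=\Theta(N/\log N)$. The three running times follow by substitution. For the last assertion we use a theorem of Williams [18]: there is a constant $a$ such that, if for every $C$ satisfiability of formulas with $N$ variables and size $N^C$ is decidable in deterministic time $O(2^N/N^a)$, then $\mathsf{NEXP}$ is not contained in non-uniform $\mathsf{NC}^1$. □

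## 4 Concluding Remarks and Open Problems

Unless formula satisfiability has an algorithm with running time $2^NN^{-\omega(1)}|\varphi|^{O(1)}$, the best dependence on $d$ for LINE DISTORTION is $d!\cdot2^{\pm o(d)}$. A subexponential gap remains. The reduction loses only a polynomial factor, whereas the algorithm loses $2^{O(d^{15/16}\log^2d)}$. We have not optimized the exponent $15/16$, but our sampling argument does not appear able to make the loss polynomial. We leave two questions.

- Can LINE DISTORTION be solved in time $d!\cdot n^{O(1)}$?
- What is the optimal running time for graphs with integer edge weights at most $W$, for which [7] gives $O(n(dW)^4(2d+1)^{2dW})$?

## References

[1] A. Abboud, T. D. Hansen, V. Vassilevska Williams, R. Williams. Simulating branching programs with edit distance and friends. STOC 2016.

[2] M. Bădoiu, K. Dhamdhere, A. Gupta, Y. Rabinovich, H. Räcke, R. Ravi, A. Sidiropoulos. Approximation algorithms for low-distortion embeddings into low-dimensional spaces. SODA 2005.

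[3] D. A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in $\mathsf{NC}^1$. *J. Comput. Syst. Sci.* 38, 1989.

[4] T. Carpenter, F. V. Fomin, D. Lokshtanov, S. Saurabh, A. Sidiropoulos. Algorithms for low-distortion embeddings into arbitrary 1-dimensional spaces. arXiv:1712.06747.

[5] Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Manuscript, October 2026.

[6] M. Cygan, M. Pilipczuk. Bandwidth and distortion revisited. arXiv:1004.5012.

[7] M. Fellows, F. V. Fomin, D. Lokshtanov, E. Losievskaja, F. Rosamond, S. Saurabh. Parameterized low-distortion embeddings - graph metrics into lines and trees. arXiv:0804.3028. Journal version: Distortion is fixed parameter tractable, *ACM Trans. Comput. Theory* 5, 2013.

[8] F. V. Fomin, D. Lokshtanov, S. Saurabh. An exact algorithm for minimum distortion embedding. *Theor. Comput. Sci.* 412, 2011.

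[9] A. Ghosh, S. Kolay, G. Mishra. FPT algorithms for embedding into low complexity graphic metrics. arXiv:1801.03253.

[10] R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, 1972.

[11] D. J. Kleitman, K. J. Winston. On the number of graphs without 4-cycles. *Discrete Math.* 41, 1982.

[12] M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668.

[13] D. Lokshtanov, D. Marx, S. Saurabh. Slightly superexponential parameterized problems. SODA 2011; arXiv:1902.08723.

[14] H. Molter. Running-time lower bounds under $\mathsf{FPT}\ne\mathsf{W}[1]$. arXiv:2611.26080.

[15] OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.

[16] J. B. Saxe. Dynamic-programming algorithms for recognizing small-bandwidth graphs in polynomial time. *SIAM J. Algebraic Discrete Methods* 1, 1980.

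[17] P. M. Spira. On time-hardware complexity tradeoffs for Boolean functions. Hawaii International Symposium on System Sciences, 1971.

[18] R. Williams. Nonuniform ACC circuit lower bounds. *J. ACM* 61, 2014.

## 5 Appendix

**Proof of Observation 2.1.** The first statement is the triangle inequality. The second follows by summing stretches along a shortest path. Given an embedding of distortion at most $d$, take the pushing embedding of its order. No gap between consecutive vertices grows, so no stretch grows. This embedding maps a ball of radius $r$ to distinct integers within $dr$ of the image of its center. □

**Proof of Lemma 2.3.** Appending $x$ decreases all old positions by $a$ and puts $x$ at $d$. An edge $ux$ with $u\in L$ gets stretch $d-f(u)+a$. So these edges all have stretch at most $d$ exactly when $x\notin B$ or $\delta(x)\ge a$.

A vertex $u\in L$ with a neighbor in $R\setminus\{x\}$ keeps a positive position exactly when $f(u)>a$. This holds for all such $u$ exactly when $\delta(w)>a$ for all $w\in B\setminus\{x\}$.

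As $G$ is connected, $B$ is nonempty, so these conditions imply $a\le d$. The formulas for the new state follow from the definitions. □

**Proof of Lemma 3.1.** For $a<a'$ in $[k]$, let $\xi_{a,a'}$ be $1$ if $a'$ precedes $a$ in $\pi$, and $0$ otherwise. The numbers $\sum_{a<a'}\xi_{a,a'}\in\{0,\dots,a'-1\}$, for $a'\in[k]$, form the inversion table of $\pi$. Reading them as digits in the factorial number system shows that
$$\operatorname{rank}(\pi)=\sum_{a<a'}(a'-1)!\;\xi_{a,a'}$$
is a bijection from permutations onto $\{0,\dots,k!-1\}$. Since $k!\ge2^N$, the $N$ lowest bits of the rank take every value in $\{0,1\}^N$.

We substitute these bits for the variables of $\varphi$. The rank is a sum of $\binom k2$ numbers of polynomial length, each either zero or a fixed constant. Carry-save addition followed by one carry-lookahead adder computes its bits in depth $O(\log N)$. By [17], $\varphi$ can be rebalanced in polynomial time to depth $O(\log|\varphi|)$. We obtain a circuit of fan-in two and depth $\lambda=O(\log(N+|\varphi|))$ in the variables $\xi_{a,a'}$. It is true for some $\pi$ if and only if $\varphi$ is satisfiable.

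Barrington's theorem [3] converts such a circuit, in time $2^{O(\lambda)}$, into a list of at most $4^\lambda$ instructions. Each instruction names one variable and selects one of two permutations of $[5]$ according to its value. The product of the selected permutations is a fixed $5$-cycle if the circuit is true, and the identity otherwise. We pad the list with trivial instructions to a positive even length.

The scanner has $Q=[5]\times\{0,1\}$ and $q_0=(1,0)$, and it executes one instruction in each pass. The letter $0$ resets the second coordinate to $0$. Suppose that the instruction names $\xi_{a,a'}$. When the scanner reads $a$ or $a'$ while the second coordinate is $0$, it knows the value of $\xi_{a,a'}$. It then applies the selected permutation to the first coordinate and sets the second to $1$. All other steps leave the state unchanged. The accepting states are those whose first coordinate differs from $1$. □

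**Proof of Lemma 3.2.** Let $\theta_1,\dots,\theta_T$ be a certificate for $\pi$. Place the layers in order on consecutive integers. In $V_0$, put the non-neighbor of $s_1$ first and $e_0$ last. Give $V_t$ the layout $(\pi,i(t),\theta_t)$, which exists by (C3), and give each short layer the layout $\pi$.

Consecutive vertices are adjacent. At the two ends of a head this follows from (C1) and (E3). So the embedding is pushing, and it remains to bound the stretch of each edge by $d$.

- Edges within a layer, including those of (E3), have stretch at most $d$. So do edges from an end vertex to the next layer.
- An edge between start vertices has stretch $d$ or $k+2$. An edge between two copies of a letter has stretch $d$, or $d-c$ if the head passes that letter.
- In (E2), the neighbors of $s_1$ in $V_0$ are the $d$ vertices before it. For $i(t)=k$, count slots from the start of $V_t$. The head begins in slot $k+2$ and $e_t^*$ is in slot $d+k+2$. The vertices $y_t^0$ are in slots at least $k+3$, and $s_{t+1}$ is in slot $d+k+3$.
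- In (E4), $b_{t-1}^0$ is in slot $i(t)-1+c$ of $V_{t-1}$. This is also the largest slot of a minus vertex in $V_t$.
- In (E5), condition (C2) gives $r'=r$ in (2), so the stretch is $d$. □
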